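\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bap}{\operatorname{bap}}
\newcommand{\nn}[1]{\left\vert\!\left\vert\!\left\vert #1\right\vert\!\right\vert\!\right\vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal approximation in nets and in $\ell_1$]{The optimal approximation constants of Lipschitz free spaces over bounded nets and of renormings of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

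\begin{abstract}
We determine how badly the metric approximation property can fail in the two settings of Kalton's problem. The Lipschitz free space over a $1$-separated metric space of diameter at most $D$ has approximation constant at most $\sqrt{2D/\pi}+2$, and for some such space the constant is at least $\sqrt{2D/\pi}-2$. The balls of a single net in a separable Banach space are extremal in this sense for all radii.

For a Banach space which is $D$-isomorphic to $\ell_1$, the largest possible approximation constant is exactly $(D+1)/2$. This value is attained for every $D\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz free space $\F(M)$ turns Lipschitz maps on a metric space $M$ into linear operators. Its approximation properties therefore measure how well $M$ can be reconstructed from finitely many of its points. Kalton \cite{Kal04} proved that $\F(M)$ has the approximation property when $M$ is uniformly discrete, and he asked whether it has the bounded approximation property (BAP). In \cite{Kal12} he obtained a positive answer for nets in spaces with separable dual. He also observed that a counterexample would produce an equivalent norm on $\ell_1$ without the metric approximation property (MAP). H\'ajek and Medina \cite{HM21} constructed Schauder bases in the free spaces over further classes of nets, including nets in any space with a basis which contains $c_0$.

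Kalton's question was recently answered in the negative by OpenAI \cite{OAI26}. For every $p\in\N$ that paper gives a $1$-separated space of diameter at most $300p^2+150p+5$ whose free space, a renorming of $\ell_1$, fails the $p$-BAP. Consequences for dual spaces are drawn in \cite{Ma26}. This leaves the question of which bound is true in place of the uniform one. For $1$-separated spaces of diameter $D$, and likewise for norms $D$-equivalent to that of $\ell_1$, the results of \cite{OAI26} place the worst approximation constant between a multiple of $\sqrt D$ and a multiple of $D$.

We solve both extremal problems, and the answers lie at opposite ends of this range. Our first main result says that for free spaces over $1$-separated metric spaces of diameter at most $D$ the worst constant is
$$\sqrt{2D/\pi},$$
up to an additive error of at most $2$. In particular, the free space over the ball of radius $R$ in any net of any Banach space has the $O(\sqrt R)$-BAP. Our second main result says that for spaces $D$-isomorphic to $\ell_1$ the worst constant is exactly
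$$\frac{D+1}{2}.$$
For the extremal norm, no approximation of the identity by finite rank operators has a better bound than the partial sums of the unit vector basis.

We now fix the terminology. All spaces are real. A metric space is $a$-separated if distinct points are at distance at least $a$. An $(a,b)$-net of a Banach space is an $a$-separated subset which meets every closed ball of radius $b$. Metric spaces carry a base point $0$, and $\delta:M\to\F(M)$ is the canonical isometry. Every Lipschitz map $\mu$ from $M$ into a Banach space with $\mu(0)=0$ has the form $\mu(x)=T\delta_x$ for a unique operator $T$ on $\F(M)$, and $\|T\|=\|\mu\|_{\mathrm{Lip}}$.

\begin{definition}
A Banach space $X$ has the $\lambda$-BAP if its identity can be approximated on every finite set by finite rank operators of norm at most $\lambda$. The approximation constant $\bap(X)$ is the infimum of these $\lambda$. The MAP is the $1$-BAP.
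\end{definition}

The following facts are standard.

\begin{lemma}\label{standard}
Let $X$ and $Y$ be Banach spaces.
\begin{enumerate}[i)]
\item If $J:Y\to X$ and $Q:X\to Y$ are operators with $QJ=I_Y$, then $\bap(Y)\le\|J\|\,\|Q\|\bap(X)$.
\item Let $X_0$ be a dense subspace of $X$, let $E\subset X_0$ be finite dimensional and let $\lambda>\bap(X)$. Then there is a finite rank operator $T:X\to X_0$ with $\|T\|\le\lambda$ which is the identity on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), replace an approximating operator $S$ on $X$ by $QSJ$. For ii), fix a projection $P$ onto $E$ and $\bap(X)<\lambda'<\lambda$. Take $S$ of finite rank with $\|S\|<\lambda'$ and $\|(I-S)P\|<\lambda-\lambda'$. After a small perturbation its range lies in $X_0$. Put $T=S+(I-S)P$.
\end{proof}

The paper is organized as follows. In Section \ref{graphs} we construct the graphs on which both lower bounds rest. Section \ref{nets} treats metric spaces and leads to Theorem \ref{mainmetric} and its application to nets, Corollary \ref{cornets}. Section \ref{renorm} treats $\ell_1$ directly, without free spaces, and leads to Theorem \ref{mainlinear} and to an exact dichotomy for spaces with a $1$-unconditional basis, Corollary \ref{corunc}.

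Our lower bounds share their basic mechanism with \cite{OAI26}. Randomly labelled graphs are tied to finitely many anchors, long walks in a late graph cannot be imitated in the earlier ones, and a large degree makes one exceptional direction at each vertex negligible. The labelling is a simple case of those of Osajda \cite{Osa20}, and anchors joined to a graph by long edges go back to \cite{CKR04} and \cite{NR17}. The new ingredients are the approximating operators of Proposition \ref{upper}, the use of all distances from the anchors at once with weights matching those operators, and the linear construction of Section \ref{renorm}.

We refer to \cite{Cas01} for approximation properties, to \cite{GK03} for free spaces and to \cite{LT77} for bases.

\section{Layered graphs}\label{graphs}

Graphs are simple and are identified with their vertex sets. We write $x\sim y$ for adjacency and $\rho$ for the graph distance, which is infinite between different components. The girth is the length of a shortest cycle. A walk is reduced if it never traverses an edge and immediately returns along it.

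\begin{definition}
A layered graph of depth $L$ is a nonempty graph $H$ with a height function $h:H\to\{1,\dots,L\}$ such that every edge joins consecutive heights. It is $k$-regular if every vertex of height less than $L$ has exactly $k$ neighbours above it, and every vertex of height greater than $1$ has exactly $k$ neighbours below it.

An immersion $p:H\to G$ of layered graphs is a map which preserves heights and adjacency and is injective on the neighbours of each vertex. We say that $x$ lies over $p(x)$, and similarly for edges.
\end{definition}

An immersion does not increase distances, and it maps reduced walks to reduced walks. The edges lying over a given edge are pairwise disjoint. A reduced closed walk of positive length contains a cycle, so if $G$ has girth greater than $g$, then
\begin{equation}\label{far}
\rho(z,z')>g\qquad\text{whenever } z\ne z'\text{ and }p(z)=p(z').
\end{equation}

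We denote all immersions by $p$. Given immersions of $H$ and $H'$ into $G$, the graph $H\times_GH'$ has as vertices the pairs $(x,z)\in H\times H'$ with $p(x)=p(z)$. Two such pairs $(x,z)$ and $(y,w)$ are adjacent if $x\sim y$ and $z\sim w$. Both coordinate projections are immersions.

\begin{prop}\label{family}
Let $k,L,g\ge2$ be integers. There are a finite layered graph $G$ of depth $L$ and girth greater than $g$, and finite $k$-regular layered graphs $H_1,H_2,\dots$ of depth $L$ with immersions into $G$, such that $H_j\times_GH_i$ is a forest whenever $i<j$.
\end{prop}
\begin{proof}
Let $q=2(2k)^3$ and $\Sigma=\{1,\dots,4k\}\times\{1,\dots,q\}$. We first construct integers $n_j$ and finite graphs $B_j$, with all degrees equal to $2k$ and with edges labelled by $\Sigma$, such that
\begin{enumerate}
\item distinct edges with a common endpoint have distinct labels,
\item if $i<j$, no sequence of $n_j$ labels is read both along a reduced walk in $B_j$ and along a reduced walk in $B_i$.
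\end{enumerate}

Suppose that $B_1,\dots,B_{j-1}$ have $m$ vertices in total, and choose $n=n_j\ge2$ with $2km<2^n$. By the theorem of Erd\H{o}s and Sachs \cite{ES63}, there is a graph $B_j$ with all degrees equal to $2k$, girth greater than $n$ and at most $(2k)^{n+1}$ vertices. Each edge meets at most $4k-2$ others, so we can choose the first coordinates of the labels greedily to obtain (1). Choose the second coordinates independently and uniformly at random.

A reduced walk of length $n$ in $B_j$ has distinct edges, so it reads a prescribed sequence with probability at most $q^{-n}$. There are at most $(2k)^{2n+1}$ such walks in $B_j$, and at most $m(2k)^n$ in the earlier graphs. Hence (2) fails with probability at most
$$m(2k)^{3n+1}q^{-n}=2km\,2^{-n}<1.$$
This completes the inductive step.

Free groups are residually finite. Hence there are a finite group $\Gamma$ and elements $(s_\sigma)_{\sigma\in\Sigma}$ of $\Gamma$ such that no nonempty reduced word of length at most $g$ in the letters $s_\sigma^{\pm1}$ equals the identity. Let $G=\Gamma\times\{1,\dots,L\}$, with edges
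$$(\gamma,t)\sim(\gamma s_\sigma,t+1),\qquad\sigma\in\Sigma.$$
Each edge determines its label $\sigma$. A cycle spells a reduced word equal to the identity, so the girth of $G$ exceeds $g$.

Orient $B_j$ along Euler tours of its components, so that each vertex has $k$ incoming and $k$ outgoing edges. Let $H_j=B_j\times\Gamma\times\{1,\dots,L\}$, with edges
$$(u,\gamma,t)\sim(v,\gamma s_\sigma,t+1)\qquad\text{if $u\to v$ is an edge of $B_j$ with label $\sigma$}.$$
This is a $k$-regular layered graph. By (1), its projection to $G$ is an immersion. Its projection to $B_j$ is also injective on the neighbours of each vertex.

If $H_j\times_GH_i$ contained a cycle, then by going around it repeatedly we would obtain reduced walks of length $n_j$ in $H_j$ and $H_i$ with the same image in $G$. Their projections to $B_j$ and $B_i$ would contradict (2).
\end{proof}

Let $W$ be the disjoint union of all the graphs $H_i$, and let $Z_j=\bigcup_{i<j}H_i$. We will use the absence of cycles only in the following form.

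\begin{corollary}\label{select}
Fix $j\ge2$. To every edge $\{x,y\}$ of $H_j$ one can assign a set $S_{xy}=S_{yx}\subset W$ so that
\begin{enumerate}[a)]
\item $S_{xy}$ consists of exactly one endpoint of each edge of $W$ lying over $\{p(x),p(y)\}$,
\item if $x\in H_j$, $z\in Z_j$ and $p(x)=p(z)$, then $z\in S_{xy}$ for at most one neighbour $y$ of $x$.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose a root in each component of the forest $H_j\times_GZ_j$. Let $\{z,w\}$ be an edge of $Z_j$ with $p(z)=p(x)$ and $p(w)=p(y)$. Then $(x,z)$ and $(y,w)$ are adjacent in the forest. Put $z$ in $S_{xy}$ if $(y,w)$ is the parent of $(x,z)$, and put $w$ in $S_{xy}$ otherwise. For edges outside $Z_j$ choose either endpoint. Property b) holds because a vertex has at most one parent.
\end{proof}

\section{Bounded nets}\label{nets}

Throughout this section we write
$$\kappa=\kappa(D)=\sqrt{2D/\pi},\qquad\text{so that}\qquad\int_0^\infty e^{-u^2/(2D)}\,du=\frac D\kappa.$$

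We begin with the upper bound. To approximate the identity on a finite set $E$, we send half of the mass at $x$ to a nearest point of $E$. The other half goes to a point which has almost the same distances to $E$ as $x$. The result is then damped according to the distance from $E$.

\begin{prop}\label{upper}
Let $M$ be a $1$-separated metric space with $d(x,0)\le D$ for all $x\in M$. Then $\bap(\F(M))\le\kappa+2$.
\end{prop}
\begin{proof}
For $t\ge0$ put
$$\varphi(t)=\frac\kappa D\int_0^\infty e^{-(u^2+2tu)/(2D)}\,du .$$
This function is positive and decreasing, and $\varphi(0)=1$. Moreover,
\begin{equation}\label{ode}
t\varphi(t)-D\varphi'(t)=\kappa\int_0^\infty\frac{t+u}{D}\,e^{-(u^2+2tu)/(2D)}\,du=\kappa .
\end{equation}
In particular $0\le t\varphi(t)\le\kappa$.

Let $E\subset M$ be a finite set containing $0$, and let $0<\varepsilon<1$. For $x\in M$ let $r(x)$ be a point of $E$ nearest to $x$. Since $M$ is bounded, it splits into finitely many classes on each of which all the functions $d(\cdot,e)$, $e\in E$, oscillate by at most $\varepsilon$. Choose one point in each class, and let $x^*$ be the chosen point in the class of $x$. For $e\in E$ we have $d(e^*,e)<1$, so $e^*=e$. Define
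$$\nu(x)=\tfrac12\big(\delta_{r(x)}+\delta_{x^*}\big),\qquad\mu(x)=\varphi\big(d(x,E)\big)\,\nu(x).$$
The map $\mu$ takes values in a finite dimensional subspace of $\F(M)$, and $\mu(e)=\delta_e$ for $e\in E$.

Let $x\ne y$. Write $s=d(x,y)\ge1$, $a=d(x,E)$ and $b=d(y,E)$, and assume that $a\le b$. Pairing $x^*$ with $r(y)$ and $r(x)$ with $y^*$, we get
$$\|\nu(x)-\nu(y)\|\le\tfrac12\big(d(x,r(y))+d(r(x),y)\big)+\varepsilon\le s+b+\varepsilon.$$
Since $\|\nu(x)\|\le D$, equation \eqref{ode} gives
$$\begin{aligned}
\|\mu(x)-\mu(y)\|&\le D\big(\varphi(a)-\varphi(b)\big)+\varphi(b)(s+b+\varepsilon)\\
&\le\int_a^b\big(\kappa-u\varphi(u)\big)\,du+b\varphi(b)+s+\varepsilon.
\end{aligned}$$
The part of $[a,b]$ to the left of $b-1$ has length at most $s-1$, and there the integrand is at most $\kappa$. The remaining part has length at most $1$. There $u\varphi(u)\ge u\varphi(b)\ge b\varphi(b)-1$, so the integrand is at most the positive number $\kappa-b\varphi(b)+1$. Therefore
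$$\|\mu(x)-\mu(y)\|\le\kappa s+1+s+\varepsilon\le(\kappa+2+\varepsilon)s.$$
The linearization of $\mu$ has finite rank, has norm at most $\kappa+2+\varepsilon$ and fixes $\delta(E)$. As $E$ and $\varepsilon$ were arbitrary, the result follows.
\end{proof}

We turn to the extremal spaces. Fix an integer $D\ge2$, and apply Proposition \ref{family} with
$$L=D,\qquad g=4D,\qquad k=120D^3.$$
Let $M_D$ be the disjoint union of the sets $G$ and $W$, and extend $p$ to $M_D$ as the identity on $G$. We turn $M_D$ into a weighted graph as follows. The edges of $W$ have length $1$, and each $u\in W$ is joined to $p(u)$ by an edge of length $h(u)$. The edges of $G$ are not included. Let $d$ be the minimum of $D$ and the resulting path distance, and choose the base point in $G$.

The space $(M_D,d)$ is countable and $1$-separated, and it has diameter at most $D$. A function $M_D\to[0,D]$ is $1$-Lipschitz as soon as its increment along every edge is at most the length of that edge. The letter $\rho$ still denotes the unweighted distance in the graph $G$ or in the graph $W$.

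Let $\Psi:[0,\infty]\to[0,1]$ be equal to $1$ on $[0,D]$, equal to $0$ on $[2D,\infty]$ and affine on $[D,2D]$. For $x\in W$ put
$$\psi_x(u)=\Psi\big(\rho(p(x),p(u))\big),\qquad u\in M_D.$$
By the preceding criterion, $D\psi_x$ is $1$-Lipschitz.

Fix $j\ge2$ and the sets $S_{xy}$ of Corollary \ref{select}. Let $x\sim y$ be vertices of $H_j$ with $h(x)=t$ and $h(y)=t+1$. We want a $1$-Lipschitz function which resembles $D\psi_x$ on the side of $x$ and $(D-t-1)\psi_y$ on the side of $y$. Write $a=p(x)$ and $b=p(y)$, and put
$$G_b=\{v\in G:\rho(b,v)<\rho(a,v)\},\qquad G_a=G\setminus G_b.$$
Since $G$ is bipartite, $\rho(a,v)$ and $\rho(b,v)$ differ by exactly $1$ whenever they are finite. For $v\in\{a,b\}$ let
$$c_v(u)=\max\big\{0,\;t-\rho\big(u,S_{xy}\cap p^{-1}(v)\big)\big\}\qquad\text{for }u\in W,$$
and let $c_v=0$ on $G$. Note that $c_v(u)=0$ if $\rho(v,p(u))\ge D$. Finally, define
$$f_{xy}(u)=\begin{cases}
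D\psi_x(u)-c_a(u)&\text{if }p(u)\in G_a,\\
(D-t-1)\psi_y(u)+c_b(u)&\text{if }p(u)\in G_b.
\end{cases}$$

\begin{lemma}\label{lip}
The function $f_{xy}$ takes values in $[0,D]$ and is $1$-Lipschitz on $M_D$.
\end{lemma}
\begin{proof}
We have $0\le c_a,c_b\le t\le D-1$. Moreover $\psi_x=1$ wherever $c_a\neq0$. This gives the first assertion, and it remains to check the edges.

The set $S_{xy}$ lies at heights $t$ and $t+1$, so $\rho(u,S_{xy})\ge t-h(u)$ for $u\in W$. Hence $c_a(u),c_b(u)\le h(u)$, which settles the edge from $u$ to $p(u)$. Now let $u\sim u'$ in $W$. There are three cases.

Suppose that $p(u)$ and $p(u')$ both belong to $G_a$. If both are within distance $D$ of $a$, then $\psi_x(u)=\psi_x(u')$ and $|c_a(u)-c_a(u')|\le1$. Otherwise both are at distance at least $D$ from $a$. Then $c_a$ vanishes at $u$ and $u'$, while $D\psi_x$ changes by at most $1$. The same argument applies if both belong to $G_b$.

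Suppose that $p(u)=a$ and $p(u')=b$. By \eqref{far}, $c_a(u)$ equals $t$ if $u\in S_{xy}$ and $0$ otherwise, and similarly for $c_b(u')$. Exactly one of $u,u'$ lies in $S_{xy}$. Thus $f_{xy}(u)-f_{xy}(u')=(t+1)-t=1$.

Finally, suppose that $v=p(u)\in G_a$ and $v'=p(u')\in G_b$, with $(v,v')\neq(a,b)$. We have $\rho(a,v)+1=\rho(b,v)\le\rho(b,v')+1$, and symmetrically. So $\rho(a,v)$ and $\rho(b,v')$ have a common value $l$. A geodesic from $a$ to $v$ stays in $G_a$, and one from $b$ to $v'$ stays in $G_b$. Together with the edges $\{a,b\}$ and $\{v,v'\}$ they form a cycle of length $2l+2$. Since the girth exceeds $4D$, we get $l\ge2D$, and so $f_{xy}(u)=f_{xy}(u')=0$.
\end{proof}

\begin{lemma}\label{exceptions}
Let $u\in G\cup Z_j$ and $1\le t\le D-1$.
\begin{enumerate}[i)]
\item If $x\in H_j$ has height $t$, then $f_{xy}(u)=D\psi_x(u)$ for all but at most two of the neighbours $y$ above $x$.
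\item If $y\in H_j$ has height $t+1$, then $f_{xy}(u)=(D-t-1)\psi_y(u)$ for all but at most two of the neighbours $x$ below $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove i). Let $y$ be a neighbour for which the equality fails, and keep the notation $a=p(x)$, $b=p(y)$.

If $p(u)\in G_b$, then $\rho(b,p(u))<2D$, since otherwise both sides vanish. So $b$ is the second vertex of a geodesic of length at most $2D$ from $a$ to $p(u)$. This geodesic is unique, because the girth exceeds $4D$. Hence $b$ is determined by $x$ and $u$, and so is $y$.

If $p(u)\in G_a$, then $c_a(u)\ne0$. So $u\in Z_j$, and there is $z\in S_{xy}$ over $a$ with $\rho(u,z)<D$. This vertex belongs to $Z_j$, and by \eqref{far} it is determined by $x$ and $u$. By Corollary \ref{select} b), this happens for at most one $y$.

The proof of ii) is the same, with the roles of $x$ and $y$ interchanged.
\end{proof}

\begin{prop}\label{lower}
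For every integer $D\ge2$ we have $\bap(\F(M_D))\ge\kappa-3/2$.
\end{prop}
\begin{proof}
Suppose that $\bap(\F(M_D))<\lambda<\kappa-3/2$. In particular $\lambda\le D$. By Lemma \ref{standard} there is a finite rank operator $T$ with $\|T\|\le\lambda$ which fixes $\delta(G)$ and whose range lies in the span of $\delta(G\cup Z_j)$ for some $j\ge2$. We work in the graph $H_j$.

For $x\in M_D$ write $T\delta_x=\sum_{u\in G\cup Z_j}\mu_x(u)\delta_u$, choosing the coefficient at the base point so that $\sum_u\mu_x(u)=1$. Put $\langle f,\mu_x\rangle=\sum_uf(u)\mu_x(u)$. For every $1$-Lipschitz function $f$ we have
\begin{equation}\label{pairing}
\langle f,\mu_x\rangle-\langle f,\mu_y\rangle\le\lambda\,d(x,y),\qquad x,y\in M_D.
\end{equation}
If $a\in G$, then $\mu_a$ is the unit mass at $a$. Every function bounded by $1/2$ is $1$-Lipschitz, so \eqref{pairing} with $y=0$ yields
\begin{equation}\label{variation}
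\sum_u|\mu_x(u)|\le1+2\lambda D\le3D^2.
\end{equation}

Let $A_t$ be the average of $\langle\psi_x,\mu_x\rangle$ over the vertices $x\in H_j$ of height $t$. If $h(x)=1$, then $d(p(x),x)=1$. Applying \eqref{pairing} to this pair and to $D\psi_x$, and averaging, we obtain
\begin{equation}\label{start}
D-DA_1\le\lambda.
\end{equation}

Now let $1\le t\le D-1$. By Lemma \ref{lip}, every edge $\{x,y\}$ of $H_j$ with $h(x)=t$ and $h(y)=t+1$ satisfies
$$\langle f_{xy},\mu_x\rangle-\langle f_{xy},\mu_y\rangle\le\lambda.$$
We average over these edges. By regularity, each endpoint is uniformly distributed in its layer. For fixed $x$, Lemma \ref{exceptions} shows that the average of $f_{xy}$ over $y$ differs from $D\psi_x$ by at most $2D/k$ at each point of $G\cup Z_j$. For fixed $y$, the average over $x$ differs from $(D-t-1)\psi_y$ by at most the same amount. By \eqref{variation} the total error is at most $12D^3/k=1/10$. Hence
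\begin{equation}\label{step}
DA_t-(D-t-1)A_{t+1}\le\lambda+\tfrac1{10},\qquad1\le t\le D-1.
\end{equation}

Put $w_1=1$ and $w_t=\prod_{s=2}^t(1-s/D)$ for $2\le t\le D$. Then $(D-t-1)w_t=Dw_{t+1}$ and $w_D=0$. Multiply \eqref{step} by $w_t$, sum over $t$ and add \eqref{start}. All the numbers $A_t$ cancel, and we are left with
$$D\le\Big(\lambda+\frac1{10}\Big)\Big(1+\sum_{t=1}^{D-1}w_t\Big).$$
For $t\ge2$ we have $w_t\le e^{-(t^2+t-2)/(2D)}\le e^{-t^2/(2D)}$. So the last factor is at most $2+D/\kappa$, and
$$\lambda+\frac1{10}\ge\frac{\kappa}{1+2\kappa/D}\ge\kappa-\frac{2\kappa^2}{D}=\kappa-\frac4\pi.$$
Since $4/\pi+1/10<3/2$, this contradicts the choice of $\lambda$.
\end{proof}

\begin{theorem}\label{mainmetric}
Let $D\ge2$. Every $1$-separated metric space $M$ of diameter at most $D$ satisfies
$$\bap(\F(M))\le\sqrt{2D/\pi}+2.$$
There is a countable $1$-separated metric space $M$ of diameter at most $D$, with integer distances, such that
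$$\bap(\F(M))\ge\sqrt{2D/\pi}-2.$$
\end{theorem}
\begin{proof}
The first part follows from Proposition \ref{upper}. For the second, apply Proposition \ref{lower} to $\lfloor D\rfloor$ and note that $\kappa(D)-\kappa(\lfloor D\rfloor)<1/2$.
\end{proof}

\begin{corollary}\label{cornets}
If $N$ is an $(a,b)$-net of a Banach space $X$ and $0\in N$, then
$$\bap\big(\F(N\cap RB_X)\big)\le\sqrt{\frac{2R}{\pi a}}+2\qquad\forall R\ge a.$$
There are a separable Banach space $X$ and a $(1,1)$-net $N$ of $X$ such that
$$\Big|\bap\big(\F(N\cap RB_X)\big)-\sqrt{2R/\pi}\Big|\le2\qquad\forall R\ge2.$$
\end{corollary}
\begin{proof}
The first assertion is Proposition \ref{upper} after rescaling. For the second, let $X$ be the $\ell_1$-sum of the spaces $\F(M_D)$, $D\ge2$. The union of the sets $\delta(M_D)$ is $1$-separated in $X$ and contains $0$. Extend it to a maximal $1$-separated set $N$.

Given $R\ge2$, let $D=\lfloor R\rfloor$. The map $\delta:M_D\to N\cap RB_X$ and the coordinate projection $N\cap RB_X\to\F(M_D)$ are $1$-Lipschitz. Their linearizations factor the identity of $\F(M_D)$ through $\F(N\cap RB_X)$. We conclude by Lemma \ref{standard} and Proposition \ref{lower}.
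\end{proof}

\begin{remark}
Inequality \eqref{step} is a discrete form of equation \eqref{ode}, with $A_t$ in the role of $\varphi(t)$. This is the reason why the two bounds meet. For the extremal net, the lower bound applies in particular to the constant of any Schauder basis of $\F(N\cap RB_X)$, and hence to the retractional bases studied in \cite{HM21}.
\end{remark}

\section{Renormings of \texorpdfstring{$\ell_1$}{l1}}\label{renorm}

A norm $\nn{\cdot}$ on a Banach space $(X,\|\cdot\|)$ is $D$-equivalent if
$$\nn{u}\le\|u\|\le D\nn{u}\qquad\forall u\in X.$$
The upper bound in this section is the following elementary observation.

\begin{lemma}\label{reflection}
A $1$-unconditional basis has basis constant at most $(D+1)/2$ in every $D$-equivalent norm.
\end{lemma}
\begin{proof}
If $P_n$ is a partial sum projection, then $2P_n-I$ is an isometry for the original norm. Thus $\nn{2P_n-I}\le D$.
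\end{proof}

Fix $D\ge1$ and put $\alpha=(D+1)/2$ and $\beta=(D-1)/2$, so that $\alpha+\beta=D$ and $\alpha-\beta=1$. Let $k\ge2$, and apply Proposition \ref{family} with $L=2$ and $g=4$. Then
\begin{equation}\label{common}
\text{two distinct vertices of $G$ have at most one common neighbour.}
\end{equation}
Let $(e_i)$ be the unit vector basis of $\ell_1(G\cup W)$. For each $z\in W$ of height $1$ define
$$m_z=\alpha\,e_{p(z)}+\frac\beta k\sum_{w\sim z}e_w .$$
Let $X_k$ be the space $\ell_1(G\cup W)$ with the norm $\nn{\cdot}$ whose unit ball is the closed absolutely convex hull of all the vectors $e_i$ and $m_z$. Since $\|m_z\|_1=D$, this norm is $D$-equivalent to $\|\cdot\|_1$. The dual norm is
\begin{equation}\label{dualnorm}
\nn{f}^*=\max\Big\{\|f\|_\infty,\;\sup_z|\langle f,m_z\rangle|\Big\}.
\end{equation}

\begin{prop}\label{block}
We have $\displaystyle\bap(X_k)\ge\frac{\alpha}{1+\beta(D+1)/k}$.
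\end{prop}
\begin{proof}
Let $\lambda>\bap(X_k)$. By Lemma \ref{standard} there is a finite rank operator $T$ with $\nn{T}\le\lambda$ and $Te_a=e_a$ for $a\in G$, whose range is supported on $G\cup Z_j$ for some $j\ge2$. Let $S_{xy}$ be the sets given by Corollary \ref{select} for this $j$.

Fix $x\in H_j$ of height $1$, and consider the edges $\{z,w\}$ of $W$ with $p(z)=p(x)$. Call such an edge exceptional for $x$ if $z\in Z_j$ and there is a neighbour $y$ of $x$ with $p(y)=p(w)$ and $z\in S_{xy}$. By Corollary \ref{select} b), each $z$ lies on at most one exceptional edge. Define $f_x\in\ell_\infty(G\cup W)$ as follows. Put $f_x(p(x))=1$. Put $f_x(w)=-1$ if $w\in W$ is joined to a vertex over $p(x)$ by an edge which is not exceptional for $x$. All the other coordinates are $0$.

Let $z\in W$ have height $1$. If $p(z)=p(x)$, then $f_x=-1$ at all the neighbours of $z$ with at most one exception. So $\langle f_x,m_z\rangle$ equals $1$ or $1+\beta/k$. If $p(z)\ne p(x)$, then every neighbour $w$ of $z$ with $f_x(w)\ne0$ lies over a common neighbour of $p(z)$ and $p(x)$. By \eqref{common} there is at most one such $w$, so $|\langle f_x,m_z\rangle|\le\beta/k$. Thus \eqref{dualnorm} gives
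\begin{equation}\label{normfx}
\nn{f_x}^*\le1+\beta/k.
\end{equation}

Next, fix $y\in H_j$ of height $2$ and $i\in G\cup Z_j$. We claim that $f_x(i)\neq0$ for at most one neighbour $x$ of $y$. Recall that such a neighbour is determined by $p(x)$. If $i\in G$, then $p(x)=i$. If $i\in Z_j$ and $p(i)\ne p(y)$, then $p(x)$ is a common neighbour of $p(i)$ and $p(y)$, and \eqref{common} applies. Finally, let $i\in Z_j$ and $p(i)=p(y)$. Then $i$ has a neighbour $z$ over $p(x)$ such that $\{z,i\}$ is not exceptional, that is, $z\notin S_{xy}$. By Corollary \ref{select} a) we have $i\in S_{xy}$. By part b), applied to $y$ and $i$, this holds for at most one $x$. The claim is proved, and it implies that
\begin{equation}\label{overlap}
\sum_{x\sim y}|\langle f_x,Te_y\rangle|\le\|Te_y\|_1\le D\lambda.
\end{equation}

The two layers of $H_j$ have the same cardinality $n$. For each $x\in H_j$ of height $1$, \eqref{normfx} gives
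$$\lambda\Big(1+\frac\beta k\Big)\ge\langle f_x,Tm_x\rangle=\alpha+\frac\beta k\sum_{y\sim x}\langle f_x,Te_y\rangle.$$
Summing over $x$, using \eqref{overlap} and dividing by $n$, we obtain
$$\lambda\Big(1+\frac\beta k\Big)\ge\alpha-\frac{\beta D\lambda}{k},$$
which is the required estimate.
\end{proof}

\begin{theorem}\label{mainlinear}
Let $D\ge1$. Every Banach space $X$ whose Banach--Mazur distance to $\ell_1$ is at most $D$ satisfies $\bap(X)\le(D+1)/2$. There is a $D$-equivalent norm on $\ell_1$ such that
$$\bap\big(\ell_1,\nn{\cdot}\big)=\frac{D+1}2.$$
\end{theorem}
\begin{proof}
The upper bound follows from Lemma \ref{reflection}, applied with each $D'>D$. The $\ell_1$-sum $X$ of the spaces $X_k$, $k\ge2$, is $\ell_1$ with a $D$-equivalent norm. Each $X_k$ is $1$-complemented in $X$. By Lemma \ref{standard} and Proposition \ref{block}, $\bap(X)\ge\sup_k\bap(X_k)\ge\alpha$.
\end{proof}

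\begin{corollary}\label{corunc}
Let $X$ be a Banach space with a $1$-unconditional basis, and let $D\ge1$. The supremum of $\bap(X,\nn{\cdot})$ over all $D$-equivalent norms equals $(D+1)/2$ if $X$ contains a copy of $\ell_1$, and it equals $1$ otherwise.
\end{corollary}
\begin{proof}
We use classical theorems of James and Grothendieck, which can be found in \cite[Sections 1.c, 1.e and 2.e]{LT77}. If $X$ does not contain $\ell_1$, then the basis is shrinking. So for every equivalent norm $X^*$ is a separable dual with the approximation property. Hence $X^*$ has the MAP, and so does $X$.

Suppose that $X$ contains $\ell_1$. The upper bound is Lemma \ref{reflection}. Given $\varepsilon>0$, James' distortion theorem provides a normalized block basis $(u_n)$ with $\sum|a_n|\le(1+\varepsilon)\|\sum a_nu_n\|$ for all finitely supported $(a_n)$. Choose $f\in X^*$ with $\|f\|\le1+\varepsilon$ and $f(u_n)=1$ for all $n$. Let $f_n$ be the composition of $f$ with the coordinate projection onto the support of $u_n$. Define $J:\ell_1\to X$ and $Q:X\to\ell_1$ by $Je_n=u_n$ and $Qu=(f_n(u))_n$. Then $QJ=I$ and $\|J\|\le1$, and by unconditionality $\|Q\|\le1+\varepsilon$.

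Let $Y$ be the extremal renorming of $\ell_1$ from Theorem \ref{mainlinear}. The closed convex hull of $B_X\cup J(B_Y)$ is the unit ball of a $D$-equivalent norm on $X$. For this norm, $J:Y\to X$ has norm at most $1$ and $Q:X\to Y$ has norm at most $1+\varepsilon$. By Lemma \ref{standard}, its approximation constant is at least $\frac{D+1}{2(1+\varepsilon)}$.
\end{proof}

\begin{remark}
By the first part of Theorem \ref{mainlinear}, the extremal space is at Banach--Mazur distance exactly $D$ from $\ell_1$. Its unit vector basis has basis constant $(D+1)/2$, and no other basis or finite dimensional decomposition of it has a smaller constant.
\end{remark}

\end{document}
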